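\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Lcol}{L_{\mathrm{col}}}

\begin{document}
\title{The Borsuk--Ulam Theorem and Powered Flybys}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we give an elementary proof of a theorem of Ruck on the planar circular restricted three body problem. Every energy below the first critical value admits infinitely many symmetric consecutive collision orbits or a periodic one, and this holds separately for orbits of solar and of lunar eclipse type. We find the orbits by applying the Borsuk--Ulam theorem to a Rayleigh quotient on trigonometric polynomials. That the regularized energy hypersurface is star-shaped is proved along the way, from the concavity of a function of one variable. No homology theory, Maslov index or genericity argument is used, and the proof also locates the actions of the orbits.
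\end{abstract}

\section{Introduction}

A satellite on a consecutive collision orbit is ejected from one of the two massive bodies and later falls back into it. Nearby trajectories make repeated close passes at high speed, which is where a burn of the engine changes the energy most. This makes consecutive collision orbits a model for powered flybys. Following Ruck \cite{ruck}, we name the body at which the collisions take place \textit{earth} and the other one \textit{sun}. The equations of motion are invariant under reflection in the line through these bodies combined with time reversal, and an orbit with this symmetry has its midpoint on that line. The midpoint is a \textit{solar eclipse point} if it lies on the segment joining earth and sun, and a \textit{lunar eclipse point} if it lies on the ray from the earth in the opposite direction. Our aim is a short proof of the main existence theorem of \cite{ruck}.

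\medskip\noindent
\textbf{Theorem~A} (Ruck)\\
\textit{Fix any mass ratio and any energy below the first critical value. Then the planar circular restricted three body problem has, at this energy,
\begin{itemize}
\item a periodic symmetric consecutive collision orbit through a solar eclipse point, or infinitely many symmetric consecutive collision orbits through solar eclipse points, and
\item a periodic symmetric consecutive collision orbit through a lunar eclipse point, or infinitely many symmetric consecutive collision orbits through lunar eclipse points.
\end{itemize}}

\noindent
As in \cite{ruck}, these are orbits of the regularized flow; see Definition~\ref{def}.

The corresponding alternative without symmetry is due to Frauenfelder and Zhao \cite{fz}. Ruck observed that in Levi-Civita coordinates each of the two types corresponds to chords between two Lagrangian planes, and that the antipodal symmetry of these coordinates forces infinitely many chords. We keep both observations. To produce the chords, he constructs an equivariant Lagrangian Rabinowitz Floer homology, identifies it with Tate homology, passes to a perturbed functional, and removes a genericity assumption with spectral numbers. He also relies on the star-shapedness theorem of Albers, Frauenfelder, van Koert and Paternain \cite{afkp}. The later work of Kang and Ruck \cite{kr} and of Bro\'ci\'c and Frauenfelder \cite{bf}, which reaches slightly above the first critical value, is Floer theoretic too. We use none of these results. In particular Ruck's theorem on Tate homology, which is of independent interest, is bypassed and not reproved. Apart from basic analysis, our only input is the following.

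\medskip\noindent
\textbf{Borsuk--Ulam Theorem} \cite{borsuk}\\
\textit{Every continuous map $f\colon S^n\to\R^n$ with $f(-x)=-f(x)$ has a zero.}

\medskip
In Section~\ref{chords} we deduce from it that a centrally symmetric star-shaped hypersurface carries arbitrarily long chords between the planes in question. Results of this kind are older than \cite{ruck}: see Givental \cite{givental}, who uses generating functions, and, closest to our setting, Guo and Liu \cite{gl}, who use $\mathbb{Z}_2$-index theory. Truncation of Fourier series was used for star-shaped hypersurfaces by Rabinowitz \cite{rab}, comparison with an inner and an outer sphere appears in \cite{blmr}, and the deformation argument is that of Lusternik and Schnirelmann. What keeps our version short is that we work with a scale invariant quotient. It lives on a compact sphere, and the a priori bound needed to remove the truncation is immediate.

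In Section~\ref{3BP} we show that the three body problem provides such a hypersurface. This fact is from \cite{afkp}, and its translation to Levi-Civita coordinates is in \cite[Section~4.2]{fvk}. The proof in \cite[Section~5]{afkp} rests on three lemmas about the effective potential. We give short proofs of two of them, and a concavity argument replaces both the remaining one, on the sign of the radial derivative, and the passage through Moser regularization. Section~\ref{Ex} then proves Theorem~A.

\section{Chords on Symmetric Star-shaped Hypersurfaces}
\label{chords}

We regard $\C^2$ as a real Euclidean space and write Hamilton's equation for a function $F$ as
\begin{align}
\dot x=i\nabla F(x).\label{ham}
\end{align}
Let $F\colon\C^2\to\R$ be smooth away from the origin, and assume that there are constants $0<a\le b$ with
\begin{align}
F(\sigma x)=\sigma^2F(x),\qquad aF(x)\le|x|^2\le bF(x)\qquad\text{for all }\sigma\in\R,\ x\in\C^2.\label{hom}
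\end{align}
Note that $\sigma=-1$ is allowed, so $F$ is even. The Hessian of $F$ is homogeneous of degree zero and therefore bounded. Hence $F$ is $C^1$ on all of $\C^2$, and $\nabla F$ is globally Lipschitz with $\nabla F(0)=0$.

\begin{theorem}\label{chord}
For every integer $k\ge1$, equation \eqref{ham} has a solution $x\colon[0,T]\to F^{-1}(1)$ with
\[
x(0)\in\R\times\R,\qquad x(T)\in\R\times i\R,\qquad \tfrac{\pi}{4}ka\le T\le\tfrac{\pi}{4}kb .
\]
\end{theorem}

\begin{proof}
Let $I=[0,\frac\pi2]$, and let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the real inner product and the norm of $L^2(I,\C^2)$. For $n\in\mathbb{Z}$ put
\[
e_n(t)=\begin{cases}(e^{int},0)&n\text{ even},\\ (0,e^{int})&n\text{ odd}.\end{cases}
\]
Each $e_n$ starts in $\R\times\R$, ends in $\R\times i\R$ and satisfies $-i\dot e_n=ne_n$. The $e_n$ are orthogonal, because $\int_I\cos(jt)\,dt=0$ for even $j\ne0$. Their real span is dense. Indeed, if we extend $f\in L^2(I,\C)$ by $f(-t)=\overline{f(t)}$, then it has real coefficients in each of the two Fourier bases $(e^{int})_{n\text{ even}}$ and $(e^{int})_{n\text{ odd}}$ of $L^2([-\frac\pi2,\frac\pi2],\C)$.

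For $N\ge k$ let $X_N$ be the real span of $e_{-N},\dots,e_N$, let $S$ be its unit sphere, and let $P_N$ be the orthogonal projection onto $X_N$. On $X_N\setminus\{0\}$ consider the Rayleigh quotient
\[
Q(x)=\frac{\langle-i\dot x,x\rangle}{\int_IF(x(t))\,dt}.
\]

\smallskip\noindent
\underline{Step 1:} \textit{$Q$ has a critical point $x_N\in S$ with $\tau_N:=Q(x_N)\in[ka,kb]$.}

Let $V=\operatorname{span}_\R(e_{-N},\dots,e_k)$ and $W=\operatorname{span}_\R(e_k,\dots,e_N)$. The numerator of $Q$ is at most $k\|x\|^2$ on $V$ and at least $k\|x\|^2$ on $W$. So \eqref{hom} gives
\[
Q\le kb\ \text{ on }S\cap V,\qquad Q\ge ka\ \text{ on }S\cap W.
\]
The gradient of $Q$ is locally Lipschitz. Since $Q$ is even and scale invariant, this gradient is odd and tangent to $S$. Thus the negative gradient flow consists of odd homeomorphisms of $S$.

If the claim fails, then $\|\nabla Q\|\ge\delta>0$ on the compact set $S\cap Q^{-1}([ka,kb])$. Let $\varphi$ be the flow map for a time larger than $k(b-a)/\delta^2$. Then $Q<ka$ on $\varphi(S\cap V)$, so this set misses $W$. In other words, for $x\in S\cap V$ the coefficients of $e_{-N},\dots,e_{k-1}$ in $\varphi(x)$ never vanish simultaneously. They define a continuous odd map
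\[
S\cap V\cong S^{N+k}\longrightarrow\R^{N+k}
\]
without zeros, which contradicts the Borsuk--Ulam theorem.

\smallskip\noindent
\underline{Step 2:} \textit{The limit $N\to\infty$.}

The operator $x\mapsto-i\dot x$ maps $X_N$ to itself and is symmetric there. So $\nabla Q(x_N)=0$ means
\begin{align}
\dot x_N=\tfrac12\tau_N\,iP_N\big(\nabla F(x_N)\big).\label{gal}
\end{align}
Since $\|x_N\|=1$, $\tau_N\le kb$ and $\nabla F$ is Lipschitz, we get $\|\dot x_N\|\le C$ with $C$ independent of $N$. Hence $|x_N(t)-x_N(t')|\le C|t-t'|^{1/2}$, and together with $\|x_N\|=1$ this also bounds the $x_N$ uniformly. By Arzel\`a--Ascoli, along a subsequence $x_N\to y$ uniformly and $\tau_N\to\tau\in[ka,kb]$. The path $y$ starts in $\R\times\R$, ends in $\R\times i\R$ and has $\|y\|=1$. Moreover
\[
\|P_N\nabla F(x_N)-\nabla F(y)\|\le\|\nabla F(x_N)-\nabla F(y)\|+\|P_N\nabla F(y)-\nabla F(y)\|\longrightarrow0 .
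\]
Integrating \eqref{gal} from $0$ to $t$ and passing to the limit, we see that $y$ is $C^1$ with $\dot y=\frac12\tau\,i\nabla F(y)$. Therefore $F(y)$ is a constant $c$, and $c>0$ because $y\ne0$. The required solution is $x(t)=c^{-1/2}y(2t/\tau)$, with $T=\pi\tau/4$.
\end{proof}

\section{The Restricted Three Body Problem in Levi-Civita Coordinates}
\label{3BP}

Let the sun have mass $\mu\in(0,1)$ and the earth mass $m=1-\mu$. Either of them may be the heavier one. We use rotating coordinates $q,p\in\C$ in which the earth is at $0$ and the sun at $-1$. The usual barycentric coordinates are then $(q+\mu,\,p+i\mu)$, and the Hamiltonian is
\begin{align}
H(q,p)=\tfrac12|p-iq|^2-\Omega(q),\qquad \Omega(q)=\frac{m}{|q|}+\frac{\mu}{|q+1|}+\tfrac12|q+\mu|^2 .\label{H}
\end{align}
In terms of the strictly convex function $g(r)=\frac1r+\frac{r^2}2$, $r>0$, we have
\[
\Omega(q)=m\,g(|q|)+\mu\,g(|q+1|)-\tfrac12m\mu .
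\]
The first Lagrange point is the critical point $q=-d$ of $\Omega$ between the two bodies. Thus $d\in(0,1)$ is determined by $mg'(d)=\mu g'(1-d)$, that is,
\begin{align}
m\,\frac{1-d^3}{d^2}=\mu\,\frac{1-(1-d)^3}{(1-d)^2}.\label{L1}
\end{align}
The first critical value is $-\Omega(-d)$, and from now on we fix an energy $E<-\Omega(-d)$.

\begin{lemma}\label{pot}
Let $u\in\C$ with $|u|=1$. Then
\begin{enumerate}
\item[(i)] $\Omega(du)\le\Omega(-d)$, and
\item[(ii)] the function $r\mapsto\dfrac mr+\dfrac\mu{|ru+1|}$ is convex on $(0,d]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The number $|du+1|$ lies in $[1-d,1+d]$. On this interval the convex function $g$ is largest at $1-d$, because $g(1-d)-g(1+d)=\frac{2d}{1-d^2}-2d>0$.

(ii) Write $u=-e^{i\theta}$ and $\rho=|ru+1|$, so that $\rho^2=(r-\cos\theta)^2+\sin^2\theta$. Put $s=\sin^2\theta/\rho^2\in[0,1]$. The second derivative of our function is
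\begin{align}
\frac{2m}{r^3}+\frac{\mu(2-3s)}{\rho^3}\ \ge\ \frac{2m}{r^3}-\frac{\mu s}{\rho^3}.\label{second}
\end{align}
From \eqref{L1}, together with $1-(1-d)^3\ge d$ and $r\le d$, we obtain
\[
\frac\mu m\le\frac{(1-d^3)(1-d)^2}{d^3}\le\frac{(1-r^3)(1-r)^2}{r^3}\le(1+2r)\frac{(1-r)^3}{r^3}.
\]
Next, $\rho^2-(1-r)^2=2r(1-\cos\theta)\ge r\sin^2\theta$ gives $(1-r)^2/\rho^2\le1-rs$, and hence also $(1-r)^3/\rho^3\le1-rs$. Combining the two estimates,
\[
\frac{\mu s}{\rho^3}\cdot\frac{r^3}{m}\le s(1+2r)(1-rs)\le(1+2rs)(1-rs)\le1+rs\le2 .
\]
So \eqref{second} is non-negative.
\end{proof}

The Levi-Civita map $(z,w)\mapsto(q,p)=(z^2,\,w/(2\bar z))$, defined for $z\ne0$, is symplectic and identifies $(z,w)$ with $(-z,-w)$. The regularized Hamiltonian
\begin{align}
K(z,w)=|z|^2(H-E)=\tfrac18\big|w-2i|z|^2z\big|^2-m-|z|^2\Big(\frac{\mu}{|z^2+1|}+\tfrac12|z^2+\mu|^2+E\Big)\label{K}
\end{align}
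is smooth for $|z|<1$, including at the collisions $z=0$. Away from them, its trajectories in $K^{-1}(0)$ project to reparametrized trajectories of $H$ with energy $E$. We set
\[
\Sigma=\{(z,w)\ :\ K(z,w)=0,\ |z|^2<d\}.
\]

\begin{proposition}\label{star}
Every ray from the origin of $\R^4$ meets $\Sigma$ exactly once, and at that point the derivative of $K$ along the ray is positive.
\end{proposition}

\begin{proof}
For rays in $\{z=0\}$ this is clear from $K(0,w)=\frac18|w|^2-m$. Any other ray can be written as $r\mapsto\sqrt r\,(z,w)$ with $|z|=1$. Along it $p$ is constant and $q=ru$ with $u=z^2$. So $K=r\,(h(r)-E)$, where $h(r)=H(ru,p)$. The terms quadratic in $r$ cancel in \eqref{H}, which leaves
\[
h(r)=(\text{affine function of }r)-\frac mr-\frac\mu{|ru+1|}.
\]
By Lemma~\ref{pot}, $h$ is concave on $(0,d]$ and $h(d)\ge-\Omega(du)\ge-\Omega(-d)>E$. Since $h(r)\to-\infty$ as $r\to0$, the equation $h(r)=E$ has a solution in $(0,d)$. At every such solution concavity gives
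\[
h'(r)\ge\frac{h(d)-E}{d-r}>0,
\]
and in particular there is only one.
\end{proof}

By the implicit function theorem, $\Sigma$ is a smooth radial graph over $S^3$. It is compact, connected and open in $K^{-1}(0)$, so it is the component of the regularized energy level around the earth.

\section{Existence of Symmetric Consecutive Collision Orbits}
\label{Ex}

To match Section~\ref{chords}, write $z=z_1+iz_2$ and $w=w_1+iw_2$, and regroup the four real coordinates as
\[
x=(x_1,x_2)=(w_1+iz_1,\ w_2+iz_2)\in\C^2 .
\]
Hamilton's equations $\dot z_j=\partial K/\partial w_j$, $\dot w_j=-\partial K/\partial z_j$ then read $\dot x=i\nabla K(x)$. Define $F$ by $F(\sigma x)=\sigma^2$ for $x\in\Sigma$ and $\sigma\ge0$. It is smooth away from the origin. Since $K$ is even, $F$ satisfies \eqref{hom} with
\[
a=\min_\Sigma|x|^2,\qquad b=\max_\Sigma|x|^2 .
\]
By Proposition~\ref{star}, $\nabla F$ is a positive multiple of $\nabla K$ along $\Sigma$. We may therefore parametrize the regularized trajectories by \eqref{ham}, and they exist for all time. The one-form $\lambda=\frac12\sum_j(w_j\,dz_j-z_j\,dw_j)$ satisfies $\lambda(i\nabla F)=F=1$ on $\Sigma$ by Euler's identity. So the duration of a piece of trajectory equals its action $\int\lambda$.

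The symmetry $(q,p)\mapsto(\bar q,-\bar p)$ has the two lifts $R_S(z,w)=(-\bar z,\bar w)$ and $R_M=-R_S$. By \eqref{K} they preserve $\Sigma$, and hence $F$. In the new coordinates $R_S(x_1,x_2)=(\bar x_1,-\bar x_2)$, so the three planes considered in \cite{ruck} are
\[
\Lcol=\{z=0\}=\R\times\R,\qquad L_S=\operatorname{Fix}R_S=\R\times i\R,\qquad L_M=\operatorname{Fix}R_M=i\R\times\R .
\]
On $L_S\cap\Sigma$ the position $q=-z_2^2\in(-d,0]$ is a solar eclipse point. On $L_M\cap\Sigma$ the position $q=z_1^2\in[0,d)$ is a lunar eclipse point.

\begin{definition}\label{def}
A \textit{consecutive collision orbit} is a trajectory $x\colon[0,2T]\to\Sigma$, $T>0$, with both ends in $\Lcol$. It is \textit{symmetric of solar type} if $x(2T-t)=R_Sx(t)$ for all $t$, so that in particular $x(T)\in L_S$. It is \textit{symmetric of lunar type} if the same holds with $R_M$ and $L_M$. It is \textit{periodic} if its extension to a trajectory $\R\to\Sigma$ is periodic.
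\end{definition}

\begin{remark}
These are the orbits counted in \cite[Sections~4 and~6]{ruck}, namely the doubles of chords from $\Lcol$ to $L_S$ or $L_M$. There as here, an orbit may pass through further collisions between its ends, and the midpoint is allowed to be one of them. For each type the latter can happen on only one trajectory up to sign, since $L_S\cap\Lcol$ and $L_M\cap\Lcol$ are lines.
\end{remark}

The following statement contains Theorem~A.

\begin{theorem}\label{main}
Let $0<\mu<1$ and let $E$ be below the first critical value. For each of the two types, solar and lunar, the following holds.
\begin{itemize}
\item For every integer $k\ge1$ there is a symmetric consecutive collision orbit of this type with action in $[\frac\pi2ka,\frac\pi2kb]$.
\item Either one of these orbits is periodic, or infinitely many of them have pairwise different images in $\Sigma/\{\pm1\}$.
\end{itemize}
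\end{theorem}

\begin{proof}
Theorem~\ref{chord} gives a trajectory $x$ on $\Sigma$ with $x(0)\in\Lcol$, $x(T)\in L_S$ and $2T\in[\frac\pi2ka,\frac\pi2kb]$. Extend it to all times. The map $R_S$ is orthogonal, preserves $F$ and anticommutes with multiplication by $i$ in the coordinates $x$. So $t\mapsto R_Sx(2T-t)$ also solves \eqref{ham}. It agrees with $x$ at $t=T$, and hence everywhere. In particular $x(2T)=R_Sx(0)\in\Lcol$, so $x|_{[0,2T]}$ is a symmetric consecutive collision orbit of solar type. For the lunar type, apply Theorem~\ref{chord} with $x_1$ and $x_2$ interchanged and use $R_M$.

Now suppose that none of the orbits of the given type is periodic. If one of them satisfied $x(t')=\pm x(t)$ for some $t<t'$, it would have period $2(t'-t)$, because the vector field is odd. So each of them is an embedded arc in $\Sigma/\{\pm1\}$. The form $\lambda$ descends to this quotient, and therefore the action of such an arc is determined by its image. The actions tend to infinity with $k$, so there are infinitely many different images.
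\end{proof}

\begin{remark}
The symmetry $x\mapsto-x$ is what drives both Ruck's proof and this one. In \cite{ruck} it yields a homology group that has rank one in every integer degree. The counterpart here is the basis $(e_n)_{n\in\mathbb{Z}}$, with one eigenfunction for every integer.
\end{remark}

\end{document}
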